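# A short proof of the Deng–de Jeu theorem on embedded uo-convergent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and de Jeu proved that, for a large class of locally solid topologies, every convergent net contains an embedded sequence that is unbounded order convergent to the same limit. We prove their theorem from the definitions in about a page, including the adaptive choice of indices and the statement for regular sublattices. The same argument gives their theorem on Fatou topologies without passing to a completion. We also answer their question about its converse in the negative.

## 1. The theorem and what is new

As in [3], vector lattices are real and Archimedean, and linear topologies are Hausdorff. A net $(z_\alpha)$ in a vector lattice $F$ is *order null* if there is a downward directed set with infimum $0$, each member of which eventually dominates $|z_\alpha|$. It is *uo-null* if $(|z_\alpha|\wedge u)$ is order null for every $u\in F^+$. Convergence to other limits is defined by translation. A vector sublattice $F$ of $E$ is *regular* if order convergence in $F$ implies order convergence in $E$ to the same limit. We write $B_u$ for the band generated by $u$ in $E$.

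A locally solid topology $\tau$ on $E$ is *locally interval complete solidly submetrisable* if it satisfies the following condition.

> **(H)** For every $u\in E^+$ there is a metrisable locally solid topology $\tau_u$ on $B_u$, coarser than $\tau|_{B_u}$, such that every $\tau_u$-Cauchy sequence in $[0,u]$ is $\tau_u$-convergent to an element of $[0,u]$.

**Theorem 1** (Deng and de Jeu [3, Theorem 4.1]). *Let $(E,\tau)$ be a locally solid vector lattice satisfying* (H), *and let $F$ be a regular vector sublattice of $E$. Let $(x_\alpha)_{\alpha\in A}$ be a net in $F$ that $\tau$-converges to $x\in F$.*

*If $A$ has a largest element $\omega$, then $x=x_\omega$.*

*Otherwise, one can choose any $\widetilde\alpha_1\in A$, then find $\alpha_1\in A$, then choose any $\widetilde\alpha_2\in A$, then find $\alpha_2\in A$, and so on, such that*

$$\alpha_1<\alpha_2<\cdots,\qquad \alpha_n>\widetilde\alpha_n\ \text{ for all } n,\qquad x_{\alpha_n}\xrightarrow{\mathrm{uo}}x\ \text{ in }F.$$

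*In particular, there always exist $\alpha_1\le\alpha_2\le\cdots$, strictly increasing if $A$ has no largest element, with $x_{\alpha_n}\xrightarrow{\mathrm{uo}}x$ in $F$.*

### Previous work

The prototype is F. Riesz's theorem that a sequence converging in measure has an almost everywhere convergent subsequence. There are versions for order bounded nets in Fatou topologies [1, Theorem 4.19], for the unbounded norm topology [4, Corollary 3.5 and Proposition 4.1], and for Fatou topologies whose carrier has a countable order basis [6, Theorem 6.7]. Theorem 1 unifies these three results.

The only earlier proof of Theorem 1 that I know is the one in [3]. Besides selecting the sequence $y_n=|x_{\alpha_n}-x|$, it has four components.

1. A metrisation theorem [3, Theorem 3.1] supplies translation invariant, monotone metrics for the topologies $\tau_u$.
2. A doubly indexed family of limits $l_{n,k}$ is constructed. These are shown to dominate $y_n\wedge y_k$, to decrease in $n$ and, by a second estimate, to have infimum zero.
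3. A separate result [2, Proposition 7.4] passes from order convergence of each $(y_n\wedge y_k)_n$ to uo-convergence in $E$.
4. The theorem that uo-convergence passes to regular sublattices [5, Theorem 3.2] gives uo-convergence in $F$.

### What is new

The proof below uses none of the auxiliary results in 1, 3 and 4, and it replaces the family in 2 by a single Cauchy sequence.

The idea is to avoid constructing order bounds. If uo-convergence fails, one element $h>0$ of $F$ witnesses the failure, and $h$ can be taken below a term $y_k$ of the sequence itself. This places the whole problem in the complete interval $[0,y_k]$, where one estimate gives a contradiction. Regularity is used only to transfer one supremum from $F$ to $E$.

The diagonal selection and the Cauchy estimate are those of [3], written without metrics. Apart from the added bound $h\le y_k$, Lemma 2 is one direction of Papangelou's characterisation of uo-convergence [7]; see Bilokopytov [8, Section 6] for a modern treatment. I claim no novelty for that criterion, and I prove the part needed. The contribution is the resulting proof of Theorem 1, together with the two by-products in Section 3.

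## 2. The proof

We use two textbook facts.

**(a)** Call a sequence $(V_j)$ of solid neighbourhoods of zero *normal* if $V_{j+1}+V_{j+1}\subseteq V_j$ for all $j$. Then $V_{p+1}+\dots+V_q\subseteq V_p$ for $q>p$, by induction on $q-p$. A metrisable locally solid topology has a normal base at zero, obtained by recursively shrinking a countable base.

**(b)** If an increasing sequence converges, in order or in a locally solid topology, then its limit is its supremum. This holds because both kinds of limit preserve inequalities: if $0\le z_n\to z$, then $z^-\le|z_n-z|$ for all $n$, so $z^-=0$. In particular, $s_p\uparrow h$ in a regular sublattice of $E$ implies $s_p\uparrow h$ in $E$.

**Lemma 2.** *Let $F$ be a vector lattice and let $(y_n)_{n\ge1}$ be a sequence in $F^+$ that is not uo-null. Then there are $k\ge1$ and $h\in F$ with $0<h\le y_k$ such that*

$$h=\sup_{n>m}\,(y_n\wedge h)\quad\text{in }F,\ \text{ for every }m\ge 0.\tag{1}$$

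*Proof.* Choose $u\in F^+$ such that $(y_n\wedge u)$ is not order null, and put

$$D=\{v\in F:\ y_n\wedge u\le v\text{ for all sufficiently large }n\}.$$

This subset of $F^+$ contains $u$ and is closed under $\wedge$, so $0$ cannot be its infimum. Hence $D$ has a lower bound $g\not\le0$, and thus a lower bound $h=g^+>0$.

Every lower bound $h>0$ of $D$ satisfies (1). Indeed, suppose that $s\in F$ and $y_n\wedge h\le s$ for all $n>m$. If $v\in D$, then $v\ge h$, and for large $n$

$$y_n\wedge u\ \le\ y_n\wedge v\ \le\ (y_n\wedge h)+(v-h)\ \le\ v-(h-s).$$

So $v-(h-s)\in D$. Starting from $v=u$ and iterating, we get $u-j(h-s)\ge0$ for all $j\ge1$. The Archimedean property gives $h\le s$, which proves (1).

By (1), $y_k\wedge h>0$ for some $k$. This element is again a lower bound of $D$, so we may use it in place of $h$. ∎

*Proof of Theorem 1.* If $A$ has a largest element $\omega$, then $x=x_\omega$ because $\tau$ is Hausdorff, and we take $\alpha_n=\omega$ for the last assertion. Assume that $A$ has no largest element, so that each finite subset of $A$ has a strict upper bound.

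**Selection.** Whenever an index $\alpha_k$ has been found, put $y_k=|x_{\alpha_k}-x|\in F^+$ and fix a normal base $(V^k_j)_{j\ge1}$ for $\tau_{y_k}$. The net $(|x_\alpha-x|\wedge y_k)_\alpha$ lies in $B_{y_k}$ and is $\tau$-null, hence $\tau_{y_k}$-null. Therefore, once $\widetilde\alpha_n$ has been chosen, we can take $\alpha_n>\widetilde\alpha_n,\alpha_1,\dots,\alpha_{n-1}$ so large that

$$y_n\wedge y_k\in V^k_n\qquad\text{for all }k<n.\tag{2}$$

**Convergence.** Suppose that $(y_n)$ is not uo-null in $F$. Take $k$ and $h$ from Lemma 2, and write $V_j=V_j^k$. Since $h\ne0$, we can fix $m\ge k$ with $h\notin V_m+V_m$. Define a sequence in $[0,y_k]$ by

$$s_m=0,\qquad s_p=\bigvee_{m<n\le p}(y_n\wedge h)\quad(p>m).$$

By (1), $s_p\uparrow h$ in $F$. By regularity the same holds in $E$, and hence in $B_{y_k}$. For $q>p\ge m$, (2) gives

$$0\le s_q-s_p\le\sum_{p<n\le q}(y_n\wedge y_k)\in V_{p+1}+\dots+V_q\subseteq V_p.\tag{3}$$

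As the $V_p$ are solid, the sequence is $\tau_{y_k}$-Cauchy, and the case $p=m$ shows that it lies in $V_m$. It converges in $\tau_{y_k}$ by (H), and its limit is $h$ by (b). For large $p$ we obtain

$$h=s_p+(h-s_p)\in V_m+V_m,$$

a contradiction. Thus $x_{\alpha_n}\xrightarrow{\mathrm{uo}}x$ in $F$. The last assertion follows by taking all $\widetilde\alpha_n$ equal. ∎

## 3. Two by-products

This section is not needed for Theorem 1.

A locally solid topology $\tau$ is *Fatou* if it has a base at zero consisting of solid order closed sets. It has *full carrier*, written $C_\tau=E$, if for each $u\in E$ there is a normal sequence $(V_j)$ of $\tau$-neighbourhoods of zero with $u\perp\bigcap_jV_j$.

A principal application in [3] is that Fatou topologies with full carrier admit embedded uo-convergent sequences [3, Theorem 5.4]. The proof there extends the topology to the Dedekind completion and verifies (H) using a completeness theorem for Fatou topologies [1, Theorem 4.28]. In our argument the supremum $h$ is available from the start, so this detour is unnecessary. Only a sequential form of the Fatou property is needed.

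**Proposition 3.** *Let $(E,\tau)$ be a locally solid vector lattice with full carrier. Suppose that $\tau$ has a base at zero of solid sets $V$ such that $0\le s_p\uparrow h$ and $(s_p)\subseteq V$ imply $h\in V$. Then the conclusion of Theorem 1 holds for every regular vector sublattice $F$ of $E$.*

*Proof.* In the selection step, let $(V_j^k)_j$ be a normal sequence of $\tau$-neighbourhoods with $y_k\perp\bigcap_jV_j^k$. Shrinking recursively, we may take its terms from the given base. Choose the indices to satisfy (2) as before.

If $(y_n)$ is not uo-null in $F$, take $k$ and $h$ from Lemma 2. For each $m\ge k$, the sequence $(s_p)$ defined above increases to $h$ in $E$ and lies in $V_m^k$ by (3). Hence $h\in\bigcap_{m\ge k}V_m^k=\bigcap_{m\geq 1}V_m^k$, so $h\perp y_k$. This contradicts $0<h\le y_k$. ∎

Deng and de Jeu ask whether, for Fatou topologies, full carrier is equivalent to the existence of embedded uo-convergent sequences, or perhaps to its adaptive version [3, Remark 5.7(2)]. Neither equivalence holds.

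**Proposition 4.** *There is a vector lattice $E$ with a Fatou topology $\tau$ such that $C_\tau\ne E$, although the conclusion of Theorem 1 holds for every regular vector sublattice $F$ of $E$.*

*Proof.* Let $\Gamma$ be uncountable, and let $E$ consist of the real functions on $\Gamma$ that are constant outside a finite set. Let $\tau$ be the topology of uniform convergence on countable subsets of $\Gamma$.

Changing a member of $E$ at one point gives a member of $E$. Hence all suprema and infima that exist in $E$ are pointwise, and order convergence implies pointwise convergence. The basic solid neighbourhoods $\{f:\sup_C|f|\le\varepsilon\}$, with $C$ countable, are therefore order closed. So $\tau$ is Fatou.

Every countable intersection of neighbourhoods of zero contains the indicator function of some point. Thus no such intersection is disjoint from the constant function $1$ in the lattice sense, and $C_\tau\neq E$.

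Now let $(x_\alpha)_{\alpha\in A}$ be a net in $F$ that $\tau$-converges to $x\in F$. We may assume that $A$ has no largest element. Fix a countably infinite set $C\subseteq\Gamma$. Whenever $\alpha_k$ has been found, let $S_k$ be a finite set outside which $y_k=|x_{\alpha_k}-x|$ is constant. Given $\widetilde\alpha_n$, choose $\alpha_n>\widetilde\alpha_n,\alpha_1,\dots,\alpha_{n-1}$ so large that

$$y_n\le 1/n\quad\text{on }C\cup S_1\cup\dots\cup S_{n-1}.$$

Since $C$ is infinite, we also have $y_n\le1/n$ outside $S_n$. Consequently

$$\{t:y_n(t)>1/n\}\subseteq S_n\setminus(S_1\cup\dots\cup S_{n-1}).$$

These sets are pairwise disjoint, so $y_n\to0$ pointwise.

If $h\in F^+$ satisfies (1), then by regularity (1) holds in $E$, and hence pointwise. This forces $h=0$. By Lemma 2, $(y_n)$ is uo-null in $F$. ∎

## References

[1] C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., American Mathematical Society, 2003.

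[2] Y. Deng and M. de Jeu, Vector lattices with a Hausdorff uo-Lebesgue topology, *J. Math. Anal. Appl.* 505 (2022), 125455.

[3] Y. Deng and M. de Jeu, Embedded unbounded order convergent sequences in topologically convergent nets in vector lattices, *Banach J. Math. Anal.* 18 (2024), article 22. Result numbers refer to arXiv:2309.03027.

[4] Y. Deng, M. O'Brien and V. G. Troitsky, Unbounded norm convergence in Banach lattices, *Positivity* 21 (2017), 963–974.

[5] N. Gao, V. G. Troitsky and F. Xanthos, Uo-convergence and its applications to Cesàro means in Banach lattices, *Israel J. Math.* 220 (2017), 649–689.

[6] M. Kandić and M. A. Taylor, Metrizability of minimal and unbounded topologies, *J. Math. Anal. Appl.* 466 (2018), 144–159.

[7] F. Papangelou, Some considerations on convergence in abelian lattice-groups, *Pacific J. Math.* 15 (1965), 1347–1364.

[8] E. Bilokopytov, Locally solid convergences and order continuity of positive operators, arXiv:2202.02536.
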